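# Spectral statistics of incomplete resonance sequences: How chaotic, and how incomplete?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mur-Petit and Molina estimated that 20–25% of the molecular resonances in erbium go undetected, on the assumption that the complete spectrum is fully chaotic. We show how the missing fraction can be measured together with the degree of chaos. For $\beta$-ensemble statistics with any repulsion parameter $\beta>0$ and any observed fraction $\phi$, the two- and three-level correlations of the observed levels obey an exact relation that is linear in $\beta$ and $\beta/\phi$. A linear fit then gives both parameters in closed form, without unfolding. We prove that the errors are asymptotically Gaussian and of order $L^{-1/2}$ in a window of length $L$, and that their covariance can be computed from the same spectrum. For $\phi<1$, no method can determine $\phi$ at a faster rate. The relation also determines the number of mixed symmetries, and it is violated by semi-Poisson statistics. The results are analytical, and the erbium data are not refitted.

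## I. INTRODUCTION

When a spectrum is too complex for its lines to be assigned, its fluctuations still carry information on the dynamics. Chaotic systems with time-reversal symmetry are expected to follow the Gaussian orthogonal ensemble (GOE) [1], and regular systems to follow Poisson statistics. Measured spectra often fall between these limits. The dynamics may be only partly chaotic, levels may have escaped detection, or sequences of different symmetry may have been mixed. All three effects weaken the correlations between levels.

The Feshbach resonances of $^{166}$Er and $^{168}$Er [2] are a prominent example. Mur-Petit and Molina [3] fitted their power spectrum with a single symmetry and observed fractions $\phi=0.83\pm0.08$ and $0.75\pm0.08$. The fit presupposes GOE statistics for the complete spectrum, and they pointed out how hard it is to separate lost levels from intermediate chaos. Later analyses of the same data favor semi-Poisson statistics instead [4,5].

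The standard tools for incomplete spectra take the degree of chaos as known [6–8]. The closest work to ours is that of Hita-Pérez, Muñoz and Molina [9], who fit the repulsion and the observed fraction simultaneously and test the fit on $\beta$-ensembles. Their spacing distribution combines the Brody formula, Gaussian approximations and numerically calibrated coefficients. It requires an unfolded spectrum of a single symmetry, and its errors must be found by simulation. We know of no joint method that has been proved to converge to the true parameters.

Here we give such a method. It starts from the force balance of the log-gas, the first equation of the BBGKY or loop hierarchy (see Ref. [10]). Estimation by integration by parts is known for complete data, as score matching [11] and as variational estimation for Gibbs processes [12]. Stein's method has been applied to linear statistics of $\beta$-ensembles [13], and the scaling of correlation functions under random loss is given in Ref. [6]. Our contribution is to close the force balance on the observed levels, and to prove that it separates the three effects above.

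Section II derives the relation and the joint estimate of $\beta$ and $\phi$. Section III treats mixed symmetries and semi-Poisson statistics, and Sec. IV gives the conclusions. The technical estimates are in the Appendices.

## II. STATISTICS OF ENERGY LEVELS

### A. Spectra without unfolding

Let $X$ be the $\mathrm{Sine}_\beta$ process of unit density, which is the bulk limit of the $\beta$-ensembles [14]. It gives GOE statistics at $\beta=1$ and tends to Poisson statistics as $\beta\to0$ [15].

The magnetic field $y$ is scanned over $[0,L]$, in a fixed unit of the order of the mean spacing. The smooth staircase function is
$$x(y)=L\,G(y/L),\qquad G\in C^3[0,1],\quad G(0)=0,\quad \rho:=G'>0 .$$
The complete spectrum consists of the fields $y\in[0,L]$ with $x(y)\in X$. Each level is detected independently with probability $\phi\in(0,1]$. This covers the loss of narrow resonances whenever the widths are independent, identically distributed and independent of the positions. No Porter–Thomas law is needed.

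The parameters $\beta$, $\phi$ and the function $G$ are unknown, and are held fixed as $L\to\infty$. We write $\lesssim$ for a bound up to a constant independent of $L$, and $\|Z\|_r=(\mathbb E|Z|^r)^{1/r}$.

We use four known properties of $X$, valid for every $\beta>0$.

1. Given $X$ outside a bounded interval $\Lambda$, the number of points inside is fixed. Their density is proportional to $\prod_{i<k}|x_i-x_k|^\beta\prod_i\omega(x_i)$, where $\omega(x)=\lim_{p\to\infty}\prod_{x'\in X\setminus\Lambda,\,|x'|\le p}|1-x/x'|^\beta$ [16, Theorem 1.1].
2. Each correlation function $R_p$ is bounded, and equals $\prod_{i<k}|x_i-x_k|^\beta$ times a positive continuous function [17, Theorem 1.8].
3. The number variance of an interval of length $t$ is $O(\ln(2+t))$ [18].
4. The process is tail trivial [19, Theorem 1.1], hence mixing under translations. Independent superposition and thinning preserve mixing.

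### B. Pair and triple correlations

Fix a compact interval $U\subset(0,\infty)$ of positive length, and a smooth taper $w\ge0$, not identically zero, with compact support in $(0,1)$. Our test functions are
$$g_u(t)=t\,e^{-ut^2},\qquad u\in U,$$
and their superpositions $g=\int g_u\,\mu(du)$, with $\mu$ a finite signed measure on $U$.

For the observed levels $y_1,\dots,y_n$, put $y_{ij}=y_i-y_j$ and $\psi_{ij}=\psi(y_i,y_j)$, where
$$\psi(y,y')=w(y/L)\,w(y'/L)\,g(y-y')$$
is antisymmetric. A primed sum runs over distinct observed levels. Define
$$A=\sum{}'\,\partial_1\psi(y_i,y_j),\qquad B=\sum{}'\,\frac{\psi_{ij}}{y_{ij}},\qquad C=\sum{}'\,\frac{\psi_{ij}}{y_{ik}}. \tag{1}$$
The statistic that we study is
$$T=A+\theta_1B+\theta_2C,\qquad \theta=(\theta_1,\theta_2)=(\beta,\ \beta/\phi). \tag{2}$$
A subscript $u$ indicates the choice $g=g_u$.

We also need
$$v_i=\sum_{j\ne i}\psi_{ij},\qquad z_k=\sum_{i\neq k}\frac{v_i-\psi_{ik}}{y_{ik}} .$$
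Then $C=\sum_kz_k$, so the three sums take $O(n^2)$ operations. For a function $F$ of the observed levels, let $\Delta_kF$ be its value minus its value after level $k$ is deleted, and set
$$\mathcal DF=-\sum_iv_i\,\partial_iF+(\theta_2-\theta_1)\sum_kz_k\,\Delta_kF. \tag{3}$$

**Proposition 1.** *There is a random variable $\varepsilon$ with $\|\varepsilon\|_2\lesssim1$ such that*
$$\mathbb E[(T-\varepsilon)F]=\mathbb E[\mathcal DF] \tag{4}$$
*whenever $F$ is a smooth function of $T$ with bounded derivative.*

*Proof.* Condition on $X$ outside the window. List the $m$ levels of the complete spectrum in random order, and let $\xi_k\in\{0,1\}$ record whether level $k$ is detected. By property 1, the conditional density $P$ of the positions satisfies
$$\partial_i\ln P=\beta\sum_{k\ne i}\frac1{y_{ik}}+f(y_i), \tag{5}$$
where $k$ runs over all $m$ levels. The random function $f$ collects the effects of the exterior and of the varying density. Appendix B shows that $|f'|\le J/L$, with $\|J\|_4\lesssim1$, on an interval containing the support of $w(\cdot/L)$.

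Fix the $\xi_k$ and integrate $\partial_i(v_iFP)$ for each observed $i$. There are no boundary terms, because $v_i$ vanishes near the ends of the window and $P$ vanishes when two levels meet. All terms are integrable by Appendix A. Summing over $i$ gives
$$\mathbb E\Big[F\Big(A+\beta B+\beta C+\beta\sum_k(1-\xi_k)z_k-\varepsilon\Big)\Big]=-\mathbb E\sum_iv_i\partial_iF, \tag{6}$$
with $\varepsilon=-\sum_iv_if(y_i)$. Here $z_k$ is defined for every level $k$ as $\sum\psi_{ij}/y_{ik}$, over distinct observed $i,j\ne k$. It does not depend on $\xi_k$.

The undetected levels can now be eliminated. Let $F^{(k)}$ be the value of $F$ with $\xi_k$ set to zero. Since $z_kF^{(k)}$ is independent of $\xi_k$,
$$\mathbb E[(1-\xi_k)z_kF]=\frac{1-\phi}{\phi}\,\mathbb E[\xi_kz_kF^{(k)}]=\frac{1-\phi}{\phi}\,\mathbb E[\xi_kz_k(F-\Delta_kF)] .$$
Inserting this in Eq. (6), and using $\beta(1-\phi)/\phi=\theta_2-\theta_1$, gives Eq. (4).

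Finally, the antisymmetry of $\psi$ gives
$$|\varepsilon|=\tfrac12\Big|\sum{}'\psi_{ij}\,[f(y_i)-f(y_j)]\Big|\le\frac{J}{2L}\sum{}'|\psi_{ij}y_{ij}| .$$
The last sum has $\|\cdot\|_4\lesssim L$ by Appendix A, so $\|\varepsilon\|_2\lesssim1$. ∎

By Appendix A, $(A_u,B_u,C_u)/L$ converges to a deterministic limit $(a(u),b(u),c(u))$. Taking $F=1$ in Eq. (4) yields
$$a(u)+\beta\,b(u)+\frac\beta\phi\,c(u)=0. \tag{7}$$
This holds for all $u>0$, since $U$ is arbitrary. At constant density, it is the weak form of
$$r_2'(t)=\beta\,\frac{r_2(t)}t+\frac\beta\phi\ \mathrm{P.V.}\!\int\frac{r_3(t,0,t')}{t-t'}\,dt',$$
where $r_2$ and $r_3$ are the *observed* correlation functions. The two members of a pair repel each other with strength $\beta$. Every other observed level acts with strength $\beta/\phi$, because it also stands in for the missing ones.

### C. Repulsion parameter and missing fraction

We fit Eq. (7) by minimizing $\int_UT_u^2\,du$ over $\theta$. With $V_u=(B_u,C_u)^{\mathsf T}$, the solution is
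$$\hat\theta=-M^{-1}\!\int_UA_uV_u\,du,\qquad M=\int_UV_uV_u^{\mathsf T}du, \tag{8}$$
and the estimates are
$$\hat\beta=\hat\theta_1,\qquad\hat\phi=\hat\theta_1/\hat\theta_2 .$$
The staircase $G$ does not enter.

For the error bars, let $\hat Q(u,u')$ be $\frac12(\mathcal D_uT_{u'}+\mathcal D_{u'}T_u)$ evaluated at $\hat\theta$, and put
$$\hat S=M^{-1}\Big[\iint_{U^2}V_uV_{u'}^{\mathsf T}\,\hat Q(u,u')\,du\,du'\Big]M^{-1}. \tag{9}$$

**Theorem 1.** *Let $\beta>0$ and $0<\phi\le1$, and let $G$ be as in Sec. II A. As $L\to\infty$:*

*(a) $M$ is invertible with probability tending to one, and $\sqrt L(\hat\theta-\theta)$ converges in law to a centered Gaussian vector with positive definite covariance $S$.*

*(b) $L\hat S\to S$ in probability.*

*(c) If $\phi<1$, then for every estimator $\tilde\phi$ and every $t>0$,*
$$\liminf_{L\to\infty}\ \max_{\phi'\in\{\phi,\ \phi+2t/\sqrt L\}}\mathbb P_{\phi'}\Big(|\tilde\phi-\phi'|\ge\frac t{\sqrt L}\Big)\ \ge\ \Phi\Big(-t\sqrt{\frac{G(1)}{\phi(1-\phi)}}\Big),$$
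*where $\Phi$ is the standard normal distribution function.*

Thus $\hat\beta$ and $\hat\phi$ have asymptotic standard errors $\hat S_{11}^{1/2}$ and $(h^{\mathsf T}\hat Sh)^{1/2}$, where $h=(1,-\hat\phi)^{\mathsf T}/\hat\theta_2$. The hypothesis $\beta=1$ of Ref. [3] can be tested with $\phi$ left free. The hypothesis $\phi=1$ can be tested with $\beta$ left free.

*Proof.* We first show that **$b$ and $c$ are linearly independent on $U$.** By Appendix A,
$$b(u)=\phi^2\int_0^1ds\,w(s)^2\rho(s)^2\int dt\,e^{-ut^2}R_2(0,\rho(s)t).$$
This function is positive and analytic for $u>0$. Since $g_u'=(1-2ut^2)e^{-ut^2}$, we also have $a=b+2ub'$.

Suppose that $c$ were a multiple of $b$ on $U$. By Eq. (7), $2ub'$ would then be a multiple of $b$. So $b$ would be a constant times a power of $u$ on $U$, and by analyticity for all $u>0$. As $u\to0$, $\sqrt u\,b(u)$ has a finite positive limit, because ergodicity makes $R_2$ average to one over long distances. As $u\to\infty$, it tends to zero, because $R_2$ is bounded, continuous and zero at coinciding points. No power has both properties.

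With $V(u)=(b(u),c(u))^{\mathsf T}$, it follows that $M/L^2$ converges in probability to the positive definite matrix $M_\infty=\int_U VV^{\mathsf T}du$.

Next we show that **$T/\sqrt L$ is asymptotically Gaussian** for every test function $g$. By Appendix A, $\mathcal DT/L$ converges in mean to a constant $\sigma^2(g)$, and
$$\mathbb E\sum_k|z_k|(\Delta_kT)^2\lesssim L .$$
Take $F=e^{itT/\sqrt L}$. Taylor's formula for $\Delta_kF$ gives
$$\Big|\mathcal DF-\frac{it}{\sqrt L}F\,\mathcal DT\Big|\lesssim\frac{t^2}{L}\sum_k|z_k|(\Delta_kT)^2 .$$
By Eq. (4), the characteristic function $\chi(t)=\mathbb EF$ therefore satisfies
$$\chi'(t)=\frac i{\sqrt L}\,\mathbb E[TF]=-\sigma^2(g)\,t\,\chi(t)+o(1),$$
uniformly for bounded $t$. Hence $\chi(t)\to e^{-\sigma^2(g)t^2/2}$.

Taking $F=T$ instead gives $\mathbb ET^2=\mathbb E\mathcal DT+O(\|T\|_2)$. Consequently
$$\mathbb ET^2/L\to\sigma^2(g), \tag{10}$$
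and $\mathbb ET_u^2\lesssim L$ uniformly on $U$. Appendix C shows that $\sigma^2(g)>0$ unless $g\equiv0$.

Now Eq. (8) gives $\hat\theta-\theta=-M^{-1}\int T_uV_u\,du$. Since $V_u/L\to V(u)$ uniformly on $U$ in probability,
$$\sqrt L(\hat\theta-\theta)=-\frac1{\sqrt L}\int_UM_\infty^{-1}V(u)\,T_u\,du+o_P(1).$$
For a vector $\lambda\ne0$, the scalar product of $\lambda$ with this integral is the statistic $T$ for
$$g=\int_U\lambda^{\mathsf T}M_\infty^{-1}V(u)\,g_u\,du .$$
This $g$ is not zero, by the independence of $b$ and $c$ and the uniqueness of Laplace transforms. The Cramér–Wold theorem proves (a), with $\lambda^{\mathsf T}S\lambda=\sigma^2(g)$.

The quantity $\mathcal D_uT_{u'}/L$ is a polynomial in $\theta$ whose coefficients converge uniformly in $(u,u')$, by Appendix A. Also, $\mathcal DT$ is a quadratic form in $g$. Together with $\hat\theta\to\theta$, this proves (b). Part (c) is proved in Appendix D. ∎

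## III. STATISTICS OF MIXED AND SEMI-POISSON SEQUENCES

In this section the mean density is constant.

### A. Mixed symmetries

As in Refs. [3,7], let the complete spectrum be a superposition of $l$ independent sequences of equal density. Each now has $\mathrm{Sine}_\beta$ statistics with unknown $\beta$. Put $q_l=1-1/l$ and $W=\int w^2$, and define
$$H_u(t)=\mathrm{P.V.}\!\int\frac{g_u(t')}{t'-t}\,dt'=\sqrt{\frac\pi u}\;\mathrm{Daw}'(\sqrt u\,t),$$
where $\mathrm{Daw}(z)=e^{-z^2}\int_0^ze^{s^2}ds$ is Dawson's function. The function $H_u$ is even, decays as $t^{-2}$, and has zero integral.

With $D_u=\sum'w(y_i/L)\,w(y_j/L)\,H_u(y_{ij})$, we replace Eq. (2) by
$$T^{(l)}_u=A_u+\theta_1\Big[B_u-q_l\frac{n^2}{L}W\sqrt{\frac\pi u}\Big]+\theta_2\Big[C_u-q_l\frac nLD_u\Big]. \tag{11}$$

**Theorem 2.** *Minimize $\int_U(T_u^{(l)})^2du$ over $l\le l_0$ and over $\theta$ in a compact subset of $(0,\infty)^2$, both ranges containing the true values. The minimizing $l$ is correct with probability tending to one, and the minimizing $\theta$ converges in probability to $(\beta,\beta/\phi)$.*

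*Proof.* Let $\nu=\lim n/L$ be the observed density. Let a superscript $0$ denote the contribution of levels that all belong to the same sequence. Independence gives
$$r_2=r_2^0+q_l\nu^2,\qquad r_3=r_3^0+q_l\nu\sum_{\text{3 pairs}}r_2^0+\text{const}.$$

The limit $c$ equals $(W/6)\iint K\,r_3$, where $K$ is the symmetrized kernel of Eq. (A2) with $w=1$. Integrate $K$ over one of its three points, with the other two a distance $t$ apart. The three brackets in Eq. (A2) give $0$, $0$ and $2H_u(t)$, as principal values. Since $\int H_u=\int g_u'=0$, we find
$$a=a^0,\qquad b=b^0+q_l\nu^2W\sqrt{\pi/u},\qquad c=c^0+q_l\nu d,$$
where $d=\lim D_u/L=W\int H_ur_2^0$.

For trial values $(\theta',l')$, the statistic $T_u^{(l')}/L$ therefore converges uniformly to
$$\tau(u)=a^0+\theta_1'\big[b^0+\eta\,\nu^2W\sqrt{\pi/u}\,\big]+\theta_2'\big[c^0+\eta\,\nu d\big],\qquad \eta=q_l-q_{l'} .$$
At the true values, $\tau=0$ by Eq. (7) summed over the $l$ sequences.

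Conversely, suppose that $\tau=0$ on $U$. The functions $a^0$, $b^0$ and $d$ are analytic for $u>0$, and so is $c^0$ by Eq. (7). Hence $\tau=0$ for all $u>0$.

As $u\to\infty$, level repulsion gives $a^0,b^0=o(u^{-1/2})$, and Eq. (7) gives the same for $c^0$. Scaling gives $d=O(u^{-1})$. Since $\theta_1'>0$, we must have $\eta=0$, that is, $l'=l$. The linear independence of $b^0$ and $c^0$ then forces $\theta'=\theta$.

The limiting objective is thus continuous and has a unique zero on a compact set. Uniform convergence proves the claim. ∎

### B. Semi-Poisson statistics

The residual $\mathcal R=\min_\theta\int_UT_u^2\,du$ tests the model itself. In the setting of Theorem 1, Eq. (10) gives $\mathcal R=O_P(L)$.

**Proposition 2.** *For a semi-Poisson spectrum, with or without randomly missing levels, $\mathcal R/L^2$ converges in probability to a positive constant.*

*Proof.* This spectrum is an ergodic renewal process. At unit density its pair function is $R(t)=1-e^{-4|t|}$, and its triple function is the product of $R$ at the two gaps [20]. The lemma of Appendix A applies, so it suffices to show that $a$, $b$ and $c$ are linearly independent on $U$.

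Up to positive constants, these functions are $-\int g_uR'$, $\int g_uR/t$ and $\int g_uI$. Here $I$ is odd, and for $t>0$
$$I(t)=-tR(t)\int_0^\infty\frac{R(s)\,ds}{s(s+t)}+\frac t2\int_0^t\frac{R(s)R(t-s)}{s(t-s)}\,ds .$$
By analyticity in $u$ and the uniqueness of Laplace transforms, a linear relation on $U$ would imply one between $R'$, $R/t$ and $I$ on $t>0$.

As $t\to0^+$, $I(t)=-16t^2\ln(1/t)+O(t^2)$, whereas $R'$ and $R/t$ have power series. So $I$ cannot appear in the relation. The other two functions are independent because $R$ is not a power of $t$. ∎

For long sequences, the residual therefore distinguishes the interpretation of Ref. [3] from that of Refs. [4,5], whatever the missing fraction.

## IV. CONCLUSIONS

Within the $\beta$-ensemble family, the missing fraction can be measured without assuming full chaos. Equations (8) and (9) give the repulsion parameter, the observed fraction and their errors from a single spectrum, with no unfolding or calibration by simulation. Equation (11) adds the number of symmetries. This replaces the fit of $(l,\phi)$ at $\beta=1$ in Ref. [3], and the approximate fit of repulsion and $\phi$ at $l=1$ in Ref. [9], by a procedure that provably recovers all three.

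The results have limits. Losses must be independent and uniform within the window, which excludes unresolved doublets. Intermediate statistics are not universal, so the residual should be examined along with the estimates. We have proved optimality of the rate for $\phi$, but not of the constant, and only consistency when $l>1$.

The theorems are asymptotic. Whether the roughly 190 resonances per isotope suffice for a sharp answer remains to be seen, and Appendix D suggests caution.

## APPENDIX A: AVERAGES OVER A LONG WINDOW

Let $\kappa(t)=(1+|t|)^{-2}$. Call $Z=\sum'f_L(y_{i_1},\dots,y_{i_p})$ a *local sum* if it meets two conditions.

- Uniformly in $L$, $|f_L|$ is bounded by a finite sum of products $\prod\kappa(y_\alpha-y_\gamma)$ over the edges of a tree connecting its arguments. Each product may carry one extra factor $1+|y_\alpha-y_\gamma|^{-1}$.
- The function $f_L(Ls+t_1,\dots,Ls+t_p)$ converges to a continuous function $f_\infty(s;t)$ that depends on $t$ only through differences. The convergence is uniform for $s\in[0,1]$ and for $t$ in compact sets with distinct coordinates.

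**Lemma.** *For a local sum, $\mathbb E|Z|\lesssim L$, and $Z/L$ converges in mean to*
$$\phi^p\int_0^1ds\,\rho(s)^p\int f_\infty(s;0,t_2,\dots,t_p)\,R_p(0,\rho(s)t_2,\dots,\rho(s)t_p)\,dt_2\cdots dt_p. \tag{A1}$$
*Without the singular factor, $\|Z\|_r\lesssim L$ for every $r<\infty$.*

*Proof.* The map $x(y)$ is bi-Lipschitz uniformly in $L$, so the bound on $f_L$ can be transferred to the stationary process $X$. Divide the line into unit cells. By property 2, the count in a cell has moments of all orders. Also, the sum of $|x-x'|^{-r}$ over pairs in two adjacent cells has finite mean for $r<1+\beta$. The inequalities of Hölder and Minkowski, with the summability of $\kappa$, give the moment bounds.

Consider the tuples that have diameter above $N$ or two points closer than $1/N$. By dominated convergence, their contribution to $\mathbb E|Z|/L$ vanishes as $N\to\infty$, uniformly in $L$. Remove them with a continuous cutoff.

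Split the window into a fixed number of blocks on which $\rho$ and $f_\infty$ are nearly constant in $s$. In each block, the sum is approximated by a translation-invariant sum over the thinned process $X$. The mean ergodic theorem applies to it by property 4. Let $L\to\infty$, then refine the blocks, and finally let $N\to\infty$. ∎

Without the singular factor, the proof uses only ergodicity and bounded correlation functions. It therefore also covers the processes of Sec. III.

The sums $A$, $B$ and $D_u$ are clearly local. The sum $C$ runs over unordered triples, with kernel
$$K=-\frac{\psi_{ij}\,y_{ij}}{y_{ik}\,y_{jk}}+\frac{\psi_{ik}-\psi_{jk}}{y_{ij}}+\Big[\frac{\psi_{ki}}{y_{kj}}+\frac{\psi_{kj}}{y_{ki}}\Big]. \tag{A2}$$
We refer to these three terms as its brackets.

The same six summands can be regrouped into three divided differences $(\psi_{ij}-\psi_{kj})/y_{ik}$. Hence $K$ is smooth, with bounded derivatives.

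Suppose now that the diameter $\ell$ of the triple exceeds $2$, and let $i,j$ be the closest pair. Every point between $y_i$ and $y_j$ is at least $\ell/2$ away from $y_k$. The first bracket and its gradient are then $\lesssim\kappa(y_{ij})\ell^{-2}$. The other two brackets and their gradients have Gaussian decay in $\ell$. Thus $K$ and $\nabla K$ obey a tree bound with no singular factor.

The quantity $z_k$ is the sum of the first bracket over pairs $\{i,j\}$. If $|y_{ik}|\le|y_{jk}|$, then $|y_{ij}|\le2|y_{jk}|$, and this bracket is
$$\lesssim\kappa(y_{ij})\,\kappa(y_{ik})\,(1+|y_{ik}|^{-1}).$$

Expanding $\sum_i v_i\partial_iT$ and $\sum_k z_k\Delta_kT$ produces trees that share a vertex. These expressions are therefore finite sums of local sums. In the same way, $\sum_k|z_k|(\Delta_kT)^2$ is bounded by local sums.

Differentiation with respect to $u$ preserves all these bounds. After division by $L$, the sums are thus Lipschitz in $u$ and $u'$, with constants bounded in mean. Their convergence in probability is consequently uniform on $U$ and $U^2$.

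## APPENDIX B: EFFECT OF THE WINDOW AND OF THE VARYING DENSITY

Apply property 1 with $\Lambda=[0,LG(1)]$ and change variables to $y$. This gives Eq. (5) with
$$f(y)=x'(y)\,(\ln\omega)'(x(y))+\frac{x''(y)}{x'(y)}+\beta\sum_{k=1}^m\zeta(y,y_k)-\beta\,\zeta(y,y),$$
where
$$\zeta(y,y')=\partial_y\ln\frac{x(y)-x(y')}{y-y'} .$$
Since $G\in C^3$ and $\rho>0$, we have $\zeta(y,y')=L^{-1}\zeta_0(y/L,y'/L)$ with $\zeta_0\in C^1$. The last three terms of $f$ therefore have derivative $\lesssim(1+m)/L^2$, and $\|m\|_4\lesssim L$.

Let $\Lambda_0$ be the image under $x(y)$ of the convex hull of the support of $w(\cdot/L)$. Its distance from the complement of $\Lambda$ is at least a constant times $L$. Hence
$$\sup_{\Lambda_0}|(\ln\omega)''|\lesssim\sum_{x'\in X}(L+|x'|)^{-2},$$
and the right side has $\|\cdot\|_4\lesssim1/L$.

It remains to bound $(\ln\omega)'$ at one point $x_0\in\Lambda_0$. It equals
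$$\beta\lim_{p\to\infty}\sum_{x'\in X\setminus\Lambda,\ |x'|\le p}\frac1{x_0-x'} .$$
Replacing $X$ by Lebesgue measure gives $\beta\ln[(LG(1)-x_0)/x_0]$, which is bounded.

To control the remainder, let $\delta(t)$ be the signed number of points between $0$ and $t$, minus $t$. Properties 2 and 3 give $\|\delta(t)\|_8\lesssim1+|t|$ and $\|\delta(t)\|_2\lesssim(1+|t|)^{1/2}$. Interpolation gives $\|\delta(t)\|_4\lesssim(1+|t|)^{5/6}$. Integration by parts and Fatou's lemma then bound the norm of the remainder by a constant times
$$L^{-1/6}+\int\frac{(1+|t|)^{5/6}}{(L+|t|)^2}\,dt\lesssim1 .$$

Combining the two bounds gives $\|\sup_{\Lambda_0}|(\ln\omega)'|\,\|_4\lesssim1$. Since $x'(y)=O(1)$ and $x''(y)=O(1/L)$, we conclude that $|f'|\le J/L$ with $\|J\|_4\lesssim1$.

## APPENDIX C: POSITIVITY OF THE VARIANCE

Let $T^\circ$ be the statistic (2) of the complete spectrum, with $\theta=(\beta,\beta)$. Averaging over detections multiplies $A$ and $B$ by $\phi^2$, and $C$ by $\phi^3$. The conditional mean of $T$ given the complete spectrum is therefore $\phi^2T^\circ$. By Jensen's inequality and Eq. (10), it suffices to treat $\phi=1$.

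In that case $T=\mathcal S(v)$ and $\mathcal D=-v\cdot\nabla$, where
$$\mathcal S(v)=\sum_i\partial_iv_i+\beta\sum_{i<k}\frac{v_i-v_k}{y_{ik}} .$$
With $\tilde v=(v\cdot\nabla)v$, differentiation gives
$$\mathcal DT=-\mathcal S(\tilde v)+\sum_{i,j}\partial_iv_j\,\partial_jv_i+\beta\sum_{i<k}\frac{(v_i-v_k)^2}{y_{ik}^2}.$$

The field $\tilde v_i=\sum_{j\ne i}v\cdot\nabla\psi_{ij}$ is again a sum of antisymmetric pair terms. They have the same support as $\psi_{ij}$, and are bounded by $|v_i|+|v_j|$ times a Gaussian in $y_{ij}$. The proof of Proposition 1, with $F=1$, thus gives $\mathbb E\mathcal S(\tilde v)=O(1)$.

Discard the last sum and the terms with $i=j$, all of which are nonnegative. For $i\ne j$,
$$\partial_jv_i=-w(y_i/L)\,w(y_j/L)\,g'(y_{ij}),$$
up to $O(1/L)$ times a Gaussian, and $g'$ is even. Equation (A1) now gives
$$\sigma^2(g)\ge\int_0^1ds\,w(s)^4\rho(s)^2\int dt\,g'(t)^2R_2(0,\rho(s)t).$$
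By property 2, this is positive unless $g'\equiv0$. Since $g$ is odd, that means $g\equiv0$.

## APPENDIX D: LIMITS SET BY THE SAMPLE SIZE

To prove Theorem 1(c), reveal the complete spectrum to the estimator. It has $m$ levels, with $m/L\to G(1)$ in probability. The only information on $\phi$ is then in $m$ Bernoulli trials.

By the Neyman–Pearson lemma, the best test between $\phi$ and $\phi+2t/\sqrt L$ compares the number of detections with a threshold. The two means differ by $2tm/\sqrt L$, and both standard deviations are asymptotic to $\sqrt{m\phi(1-\phi)}$. By the central limit theorem, the two error probabilities of any test add up to at least
$$2\,\Phi\Big(-t\sqrt{\frac{G(1)}{\phi(1-\phi)}}\Big)-o(1).$$
An estimate with error below $t/\sqrt L$ identifies the correct hypothesis, which proves the claim.

For 240 levels of which 80% are observed, the scale of this limit is $\sqrt{\phi(1-\phi)/m}\approx0.026$.

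For $\beta$, the circular ensemble of $N$ levels gives a useful guide. It is an exponential family in $\beta$, with normalization $\Gamma(1+\beta N/2)/\Gamma(1+\beta/2)^N$ [21]. Its Fisher information is the second derivative of the logarithm of this expression. At $\beta=1$, with $\Psi'$ the trigamma function, this is
$$\frac{N^2}4\Psi'\Big(1+\frac N2\Big)-\frac N4\Psi'\Big(\frac32\Big)<\Big(\frac32-\frac{\pi^2}8\Big)N .$$
An unbiased estimate of $\beta$ therefore has standard deviation above $1.93/\sqrt N$, even when no level is missing. This is about $0.14$ for 190 levels, and about $0.25$ for the 60-level windows used in Ref. [3].

## References

[1] O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] A. Frisch *et al.*, Nature **507**, 475 (2014).

[3] J. Mur-Petit and R. A. Molina, arXiv:1506.08086.

[4] K. Roy *et al.*, *Spectral analysis of molecular resonances in erbium isotopes: Are they close to semi-Poisson?*, arXiv:1705.07946.

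[5] I. R. R. González, B. Chakrabarti, and A. M. S. Macêdo, arXiv:2610.09775.

[6] O. Bohigas and M. P. Pato, Phys. Lett. B **595**, 171 (2004).

[7] R. A. Molina, J. Retamosa, L. Muñoz, A. Relaño, and E. Faleiro, Phys. Lett. B **644**, 25 (2007).

[8] I. Casal, L. Muñoz, and R. A. Molina, arXiv:2011.01667.

[9] M. Hita-Pérez, L. Muñoz, and R. A. Molina, *Missing levels in intermediate spectra*, arXiv:2306.01821.

[10] P. Bourgade and J. Huang, arXiv:2607.07617.

[11] A. Hyvärinen, J. Mach. Learn. Res. **6**, 695 (2005).

[12] A. Baddeley and D. Dereudre, Bernoulli **19**, 905 (2013).

[13] G. Lambert, M. Ledoux, and C. Webb, Ann. Probab. **47**, 2619 (2019).

[14] B. Valkó and B. Virág, Invent. Math. **177**, 463 (2009); R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009).

[15] R. Allez and L. Dumaz, Electron. J. Probab. **19**, no. 114 (2014).

[16] D. Dereudre, A. Hardy, T. Leblé, and M. Maïda, arXiv:1809.03989.

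[17] T. Assiotis and J. Najnudel, arXiv:2602.08739.

[18] J. Najnudel and B. Virág, arXiv:1904.00858.

[19] T. Assiotis and K. Suzuki, arXiv:2610.10849.

[20] E. Bogomolny, U. Gerland, and C. Schmit, Eur. Phys. J. B **19**, 121 (2001).

[21] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010).
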